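# Classification of background field boundary conditions for affine Toda field theories

Claude

*Autonomous unpublished manuscript*

**Abstract**

Boundary conditions linear in the first derivatives of the fields and admitting a boundary Lax pair are classified for every affine Toda theory, twisted or untwisted. The background tensor and the patching matrix may depend on the fields, the boundary values may be confined to any submanifold, and no ansatz is made. The solutions with non-zero background include a new series, with a free parameter, for $a_r^{(1)}$ with $r\ge3$ odd, and two new potentials for $a_5^{(1)}$. All mixed Dirichlet–Neumann conditions are also found. A reported failure of the classical reflection bootstrap is traced to a normalisation and removed.

## 1. Introduction

An integrable field theory usually loses its higher conserved charges when it is cut off at a point. The framework for finding the exceptions is due to Cherednik and Sklyanin [1], and for the sine-Gordon model there is a two-parameter family of them [2]. For the affine Toda theories,

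$$\partial^2\phi=-\sum_{i=0}^r n_i\alpha_i e^{\alpha_i\cdot\phi},\qquad \sum_{i=0}^r n_i\alpha_i=0,\tag{1.1}$$

conditions of the form $\partial_1\phi=-\nabla\mathcal B$ were studied in [3,4]. The second of these papers introduced a boundary Lax pair and arrived at a conjectured list for all algebras. Baseilhac and Belliard [5] later derived quantum constraints from the closure of the algebra of non-local charges.

Bowcock, Corrigan and Rietdijk [6] added a term $b\,\partial_0\phi$, with $b$ constant and antisymmetric. They found three types of solution, for $a_r^{(1)}$ with $r$ even or $r=5$, and none had a free parameter. They assumed the patching matrix to be inner, regular at zero spectral parameter and constant in a suitable gauge, and they found it by a circulant ansatz. Two of the three types appeared to violate the classical reflection bootstrap.

Conditions fixing some components of the field were given by Delius [7] for complex fields, and by Fateev and Ribault [8] for conformal $sl_3$ Toda theory. Doikou [9] obtained soliton-preserving boundaries for $a_r^{(1)}$ with free parameters. I know of no classification that includes such conditions, and no proof of completeness for $b\neq0$.

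The boundary conditions considered here are

$$\phi\in N,\qquad \partial_1\phi+b(\phi)\,\partial_0\phi+\nabla\mathcal B(\phi)\ \perp\ T_\phi N\qquad\text{at }x^1=0.\tag{1.2}$$

Here $N$ is a connected submanifold of the field space $\mathfrak h$, $b$ is a smooth antisymmetric tensor on $N$, and $\mathcal B$ is a smooth function on $N$. Such a condition will be called *integrable* if it has a boundary Lax pair in the sense of section 2.

To state the result, let $\pi$ be a symmetry of the extended Dynkin diagram and let $\Omega$ be the orthogonal map with $\Omega\alpha_i=\alpha_{\pi(i)}$. Split $\mathfrak h$ into $\mathfrak h_\perp=\ker(1+\Omega)$ and its orthogonal complement $\mathfrak h_\parallel$. Choose $\phi_0\in\mathfrak h_\perp$ and constants $s_i$ which vanish on all $\pi$-orbits of even length. Set

$$N=\phi_0+\mathfrak h_\parallel,\qquad b=\frac{\Omega-1}{\Omega+1}\bigg|_{\mathfrak h_\parallel},\qquad \mathcal B=\sum_i s_i\sqrt{\frac{8n_i}{\alpha_i^2}}\;e^{\nu_i\cdot\phi/2},\qquad \nu_i=(1+b)\alpha_i^\parallel.\tag{1.3}$$

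Write $C_{ij}=2\alpha_i\cdot\alpha_j/\alpha_i^2$.

**Theorem.** *Up to a constant in $\mathcal B$ and restriction to an open part of $N$, the integrable conditions (1.2) are exactly those of the form (1.3) in the following list.*

**0:** *Any algebra, with $\pi^2=1$ and hence $b=0$, subject to*

$$\begin{aligned}\alpha_i\cdot\phi_0&=0&&\text{if }i\text{ and }\pi(i)\text{ are distinct and not linked},\\ s_j(s_i^2-1)&=0&&\text{if }i\text{ and }j\text{ are fixed by }\pi\text{ and }C_{ij}\text{ is odd}.\end{aligned}\tag{1.4}$$

**I:** *$a_r^{(1)}$ for any $r\ge2$, with $\pi(i)=i\pm1$, all $s_i=0$, and $\phi_0$ arbitrary.*

**II:** *$a_r^{(1)}$ for even $r$, with $\pi(i)=i+L$, $2L\equiv\pm1 \pmod{r+1}$, and $s_0=\dots=s_r=\pm\frac12$.*

**III:** *$a_5^{(1)}$, with $\pi(i)=i\pm2$, $s_0=s_2=s_4=\pm\frac12$ and, independently, $s_1=s_3=s_5=\pm\frac12$.*

Apart from a normalisation discussed in section 5, [6] contains case I for even $r$, case II, and case III with equal signs. For odd $r$ in case I, $\mathfrak h_\perp$ is a line, so a non-zero background coexists with a free parameter.

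For $\pi=1$, (1.4) is the classical limit of the constraints in [5], and it is here proved necessary and sufficient for all algebras at once. The first line of (1.4) corresponds to a familiar restriction on quantum symmetric pairs [10].

The proof reduces integrability to the closure of deformed Serre relations, an idea taken from [5,10]. The recursive construction of the patching matrix is a classical analogue of that of quasi K-matrices [11], although here $\pi$ need not be an involution.

## 2. Boundary Lax pair

Let $\mathcal L$ be the derived affine algebra modulo its centre. It is generated by $\mathfrak h$ (complexified where necessary) and $e_i,f_i$, with

$$[h,e_i]=(\alpha_i\cdot h)e_i,\qquad [h,f_i]=-(\alpha_i\cdot h)f_i,\qquad [e_i,f_j]=\delta_{ij}h_i,\qquad h_i=2\alpha_i/\alpha_i^2,$$

and the Serre relations. Two standard facts will be used [12, chapters 8 and 9].

First, in the principal grading $\mathcal L=\bigoplus_d\mathcal L_d$ with $\mathcal L_d=\lambda^d g_d$, where $g=\bigoplus_{d\bmod\ell}g_d$ is a finite-dimensional simple Lie algebra. Here $g_0=\mathfrak h$, $e_i=\lambda E_i$ and $f_i=\lambda^{-1}F_i$, and the $E_i$ and $F_i$ are bases of $g_1$ and $g_{-1}$.

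Second, the negative part $\mathcal L_-$ is generated by the $f_i$ subject only to $(\mathrm{ad}f_i)^{1-C_{ij}}f_j=0$ for $i\ne j$. In particular, the $F_i$ generate $g$.

The linear maps of $\mathcal L$ commuting with the adjoint action are the Laurent polynomials in $t=\lambda^\ell$. Automorphisms and derivations act on these, and $\mathcal L/(t-1)\mathcal L=g$. Hence an automorphism which preserves or reverses the grade has the form

$$x(\lambda)\mapsto S\,x(\zeta\lambda^{\pm1}),\qquad S\in\mathrm{Aut}\,g,\tag{2.1}$$

and a derivation of grade $d$ has the form

$$\mathrm{ad}\,k+c\,\lambda^{d+1}\partial_\lambda,\qquad k\in\mathcal L_d.\tag{2.2}$$

The Chevalley involution, $e_i\leftrightarrow-f_i$, $h\mapsto-h$, will be denoted by $\tau$.

With $m_i=n_i\alpha_i^2/8$ and $w_i=\sqrt{m_i}\,e^{\alpha_i\cdot\phi/2}$, the Lax pair for (1.1) is

$$a_0=\tfrac12\partial_1\phi+\sum_i w_i(e_i-f_i),\qquad a_1=\tfrac12\partial_0\phi+\sum_i w_i(e_i+f_i).$$

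Let $\bar a_\mu$ be the Lax pair of the mirror-image field on $x^1>0$. At the boundary, $\bar a_0$ differs from $a_0$ by the sign of $\partial_1\phi$. Following [4], the two halves patch together into a flat connection if

$$\partial_0K=K\,\bar a_0(\zeta\lambda)-a_0(\lambda)\,K\tag{2.3}$$

for all boundary data satisfying (1.2). Elements of $g$ act here in the adjoint representation.

*Integrable* will mean that (2.3) holds for some constant $\zeta\ne0$ and some automorphism $K(\phi,\lambda)$ of $g$ whose entries are formal Laurent series in $\lambda$, with coefficients smooth on $N$. The setting of [4,6] is the special case in which $K$ is inner and $\zeta=1$.

## 3. Generalised boundary Lax pair

### The background

At a point of $N$, write $\partial_0\phi=u$ and $\partial_1\phi=v-\nabla\mathcal B$. The pairs $(u,v)$ allowed by (1.2) form an $r$-dimensional space on which $u\cdot v=0$. Therefore each of $u\pm v$ ranges over all of $\mathfrak h$. Equation (2.3) splits into

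$$\partial_uK=-\tfrac12(Kv+vK),\tag{3.1}$$

$$K\Big(\tfrac12\nabla\mathcal B+\sum_i w_i(e_i-f_i)\Big)\Big|_{\lambda\to\zeta\lambda}=\Big(-\tfrac12\nabla\mathcal B+\sum_i w_i(e_i-f_i)\Big)K,\tag{3.2}$$

where the rescaling of $\lambda$ applies only inside the bracket.

By (3.1), each coefficient of $K$ vanishes everywhere on $N$ or nowhere. Let $\lambda^mK_0$ be the leading term. The lowest order of (3.2) is

$$K_0\sum_i w_iF_i=\zeta\sum_i w_iF_i\,K_0.\tag{3.3}$$

Differentiating along $u$, and using (3.1) and (3.3), gives

$$K_0\sum_i w_i\,\alpha_i\cdot(u+v)\,F_i=\zeta\sum_i w_i\,\alpha_i\cdot(u-v)\,F_i\,K_0.\tag{3.4}$$

The sums on the left of (3.3) and (3.4) together span $g_{-1}$. The kernel of $K_0$ is thus stable under every $F_i$, so it is an ideal and must vanish. Since $\det K=\pm1$, it follows that $m=0$ and $K_0\in\mathrm{Aut}\,g$. Regularity at $\lambda=0$ is therefore automatic.

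The same equations show that $K_0$ preserves $g_{-1}$. It then preserves every $g_d$, including $\mathfrak h$, on which it is an isometry. Hence it permutes the weight vectors $F_i$ up to scale, by a diagram symmetry $\pi$, and acts on $\mathfrak h$ as $\Omega$. By continuity, $\pi$ is constant on $N$.

Comparing (3.3) with (3.4) now gives

$$u-v=\Omega(u+v).\tag{3.5}$$

Thus $T_\phi N=\mathrm{Im}(1+\Omega)=\mathfrak h_\parallel$ at every point, and $N$ and $b$ are as in (1.3).

### The potential

Put $\phi=\phi_0+\chi$ with $\chi\in\mathfrak h_\parallel$. The general solution of (3.1) is

$$K=e^{b\chi/2}\,\widehat K(\lambda)\,e^{b\chi/2},$$

where $\widehat K$ is constant and acts as $-1$ on $\mathfrak h_\perp$. So the form of gauge transformation used in [6] is forced.

Define $\mathcal Kx(\lambda)=\widehat K(\lambda)x(\zeta\lambda)$ and

$$c_i=\sqrt{m_i}\,e^{\alpha_i\cdot\phi_0/2},\qquad\gamma_i=c_{\pi(i)}/c_i=e^{-\alpha_i\cdot\phi_0}.$$

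Because $(1-b)\Omega=1+b$, equation (3.2) becomes $\mathcal KZ=\tau Z$, where

$$Z(\chi)=\tfrac12\nabla\mathcal B+\sum_i c_ie^{\nu_i\cdot\chi/2}\big(\gamma_ie_{\pi(i)}-f_i\big).$$

Let $\mathfrak k$ be the subalgebra of $\mathcal L$ on which $\mathcal K=\tau$. It contains $\mathfrak h_\perp$ and every $Z(\chi)$. If $x\in\mathfrak k$ has no negative grades, then neither has $\mathcal Kx=\tau x$. This forces $x\in\mathfrak h$, and then $\Omega x=-x$. Hence

$$\mathfrak k\cap\mathcal L_{\ge0}=\mathfrak h_\perp.\tag{3.6}$$

Both $e_{\pi(i)}$ and $f_i$ have weight $-\alpha_i^\perp$ under $\mathfrak h_\perp$, and the pairs $(\nu_i,\alpha_i^\perp)$ are distinct. Varying $\chi$ and commuting with $\mathfrak h_\perp$ therefore separates the terms of $Z$. It follows that $\mathfrak k$ contains elements

$$X_i=\gamma_ie_{\pi(i)}-f_i+y_i,\qquad y_i\in\mathfrak h_\parallel.$$

Apply (3.6) to $[v,X_i]+(\alpha_i\cdot v)X_i$, for $v\in\mathfrak h_\perp$. This shows that $y_i=0$ unless $\alpha_i^\perp=0$. Now $\alpha_i^\perp$ vanishes on orbits of odd length. On an even orbit it is proportional to the alternating sum of the roots in the orbit, which is non-zero because the only linear relation among the $\alpha_i$ has positive coefficients.

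Next apply (3.6) to $Z-\sum_i c_ie^{\nu_i\cdot\chi/2}X_i$, to find

$$\tfrac12\nabla\mathcal B=\sum_i c_ie^{\nu_i\cdot\chi/2}y_i.$$

The $\nu_i$ on odd orbits are distinct and non-zero, so the right side is a gradient only if each $y_i$ is parallel to $\nu_i$. Thus

$$X_i=\gamma_ie_{\pi(i)}-f_i+2s_i\nu_i/\alpha_i^2,\tag{3.7}$$

and $\mathcal B$ is as in (1.3).

Reversing these steps, the data (1.3) are integrable precisely when some $\mathcal K$ agrees with $\tau$ on $\mathfrak h_\perp$ and on all the $X_i$.

### Existence of $K$

Say that the $X_i$ *close* if, for all $i\neq j$,

$$(\mathrm{ad}X_i)^{1-C_{ij}}X_j=(\text{a combination of shorter brackets of the }X\text{'s})+R_{ij},\qquad R_{ij}\in\mathfrak h_\perp.\tag{3.8}$$

Closure is necessary. The lowest grade on the left vanishes by the Serre relation, and the other negative grades can be removed by subtracting shorter brackets. By (3.6), any remainder so obtained lies in $\mathfrak h_\perp$.

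Closure is also sufficient. Let $\sigma$ be the automorphism $f_i\mapsto\gamma_if_{\pi(i)}$, $e_i\mapsto\gamma_i^{-1}e_{\pi(i)}$, and set

$$Y_i=\sigma^{-1}\tau X_i=-f_i+(\text{grades}\ge0).$$

Since $\sigma^{-1}\tau$ fixes $\mathfrak h_\perp$, the $Y_i$ satisfy the same relations (3.8) as the $X_i$ and have the same $\mathfrak h_\perp$-weights. It is enough to construct

$$U=\cdots e^{\mathrm{ad}\,k_2}e^{\mathrm{ad}\,k_1},\qquad k_d\in\mathcal L_d,\qquad[\mathfrak h_\perp,k_d]=0,\qquad UX_i=Y_i,$$

because $\mathcal K=\sigma U$ then has the required form, by (2.1).

Suppose the first $d-1$ factors take $X_i$ to $X_i'$, with

$$Y_i=X_i'-\Delta_i+(\text{grades}\ge d),\qquad\Delta_i\in\mathcal L_{d-1}.$$

This holds for $d=1$. Subtract the relations (3.8) for $X'$ from those for $Y$. A bracket of length $m$ first changes at grade $d-m$, so only the longest bracket contributes at the lowest grade. The resulting equations say that $f_i\mapsto\Delta_i$ respects the Serre relations, and so defines a derivation $\mathcal L_-\to\mathcal L$ of grade $d$. By the Appendix, it has the form (2.2).

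To see that $c=0$, let $\kappa$ be the Killing form of $g$. Choose a bracket $W$ of length $\ell-1$ with $\kappa(f_0,W(f))\neq0$, which is possible because such brackets span $\lambda^{1-\ell}g_1$. Then

$$I(X)\equiv\kappa(X_0,W(X))=I_-t^{-1}+I_0+I_+t,\qquad I_-\ne0.$$

By (2.1), $I(Y)$ is obtained from $I(X)$ by a substitution $t\to t_0/t$. Its coefficient of $t^{-1}$ is again $I_-$, since $X_i$ and $Y_i$ have the same leading term. Hence $t_0I_+=I_-$, and so $I(Y)=I(X)=I(X')$.

On the other hand, the coefficient of $\lambda^{d-\ell}$ in $I(Y)-I(X')$ is $-c\,\ell I_-$, because the inner part of the derivation drops out. Therefore $c=0$ and $\Delta_i=[k,f_i]$.

Since $\Delta_i$ has the $\mathfrak h_\perp$-weight of $f_i$, each element of $[\mathfrak h_\perp,k]$ commutes with all the $f_i$, and so vanishes. Taking $k_d=k$ completes the induction.

The series $\widehat K$ is in fact rational in $\lambda$. It intertwines $\mathrm{ad}X_i(\zeta\lambda)$ with $\mathrm{ad}\,(\tau X_i)(\lambda)$, which is a linear system with rational coefficients. The $X_i$ generate $g$ over the Laurent series, so by Schur's lemma the solution is unique up to a scalar. The automorphism property fixes that scalar rationally.

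### Conserved charges

The wider definition of section 2 still yields local charges. Let $\mathfrak a$ be the abelian centraliser of $\Lambda=\sum_i\sqrt{m_i}f_i$, so that $\mathcal L=\mathfrak a\oplus[\Lambda,\mathcal L]$. A formal gauge transformation, local in the fields, takes $a_\mu$ to an $\mathfrak a$-valued field $J_\mu$, with $J_0=-\Lambda+\cdots$, whose components are the bulk conserved currents [13]. Similarly, $\bar a_\mu$ goes to $\bar J_\mu$.

In this gauge the patching map is $e^{\mathrm{ad}\,k}\sigma_0$, where $\sigma_0$ is the diagram automorphism and $k$ is local and of positive grade. The lowest component of $k$ outside $\mathfrak a$ would leave an uncancelled term of $[\Lambda,\mathcal L]$ in (2.3). Hence $k\in\mathfrak a$ and $\partial_0k=\sigma_0\bar J_0-J_0$. With vacuum values subtracted,

$$\int_{-\infty}^0J_1\,dx^1+\sigma_0\int_0^\infty\bar J_1\,dx^1+k$$

is conserved. This gives one charge for each bulk charge of positive spin.

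## 4. Solving the constraints

It remains to decide when (3.8) holds. In each case below the remainder $R_{ij}$ is found as an element of $\mathfrak h$, and the question is whether it lies in $\mathfrak h_\perp$.

### Involutions

If $\pi^2=1$, then $X_i=e_i-f_i+s_ih_i$ at a fixed node and $X_i=\gamma_ie_{\pi(i)}-f_i$ at a moved node. Put $m=-C_{ij}$.

Suppose $i$ is moved. The two terms of $X_i$ commute, and $(\mathrm{ad}X_i)^2\mathfrak h=0$. If $j\ne\pi(i)$, then $[e_{\pi(i)},f_j]=[f_i,e_{\pi(j)}]=0$, so the ordinary Serre relations give $(\mathrm{ad}X_i)^{m+1}X_j=0$. (For $m=0$ and $j$ fixed, $[X_i,h_j]=0$.) If $j=\pi(i)$, then

$$(\mathrm{ad}X_i)^{m+1}X_j=\begin{cases}\gamma_jh_i-\gamma_ih_j,&m=0,\\2(\gamma_i+\gamma_j)X_i,&m=1,\\0,&m=2.\end{cases}$$

The only constraint is $\gamma_i=\gamma_j$ for $m=0$. Since $\gamma_j=1/\gamma_i$, this is the first line of (1.4).

Suppose $i$ is fixed, and put $\xi^2=s_i^2-1$. On the $(m+1)$-dimensional irreducible module of the $sl_2$ at node $i$, the characteristic polynomial of $X_i$ is

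$$P(z)=\prod_{k=0}^m\big(z-(m-2k)\xi\big).$$

Both $f_j$ and $e_{\pi(j)}$ lie in such modules, so

$$P(\mathrm{ad}X_i)X_j=s_jP(\mathrm{ad}X_i)h_j.$$

This vanishes if $j$ is moved. Otherwise write $h_j=h'+\frac12C_{ji}h_i$, where $h'$ is a singlet and $h_i$ belongs to a triplet. For even $m$, both terms are annihilated.

For odd $m$, the polynomial $P$ is even, and $(\mathrm{ad}X_i)^2h_i=4\xi^2h_i-4s_iX_i$. The remainder is then

$$R_{ij}=s_j\big(P(0)h'+\tfrac12C_{ji}P(2\xi)h_i\big).$$

It lies in $\mathfrak h_\parallel$, and vanishes exactly when $s_j\xi=0$. This is the second line of (1.4), and case **0** is proved.

### Symmetries of higher order

Symmetries of order greater than two occur only for $a_r^{(1)}$ with $r\geq2$, $d_r^{(1)}$ and $e_6^{(1)}$. Take $\alpha_i^2=2$ and define

$$\beta_{ij}=\nu_i\cdot\alpha_j,\qquad\eta_{ij}=\gamma_i\delta_{j,\pi(i)},\qquad\bar e_i=\gamma_ie_{\pi(i)}.$$

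Then $X_i=\bar e_i-f_i+s_i\nu_i$, and

$$[\bar e_i,f_j]=\eta_{ij}\alpha_j,\qquad[\nu_i,\bar e_j]=\beta_{ji}\bar e_j,\qquad[\nu_i,f_j]=-\beta_{ij}f_j.$$

Whenever $s_i$ or $s_j$ is non-zero, $\beta_{ij}+\beta_{ji}=2C_{ij}$. Also $\nu_i+\nu_{\pi(i)}=2\alpha_{\pi(i)}^\parallel$, and on an orbit of odd length $p$,

$$\nu_i=\alpha_i+\alpha_{\pi(i)}-\alpha_{\pi^2(i)}+\dots-\alpha_{\pi^{p-1}(i)}.\tag{4.1}$$

The first bracket $X_{ij}=[X_i,X_j]$ is

$$X_{ij}=[\bar e_i,\bar e_j]+[f_i,f_j]-\eta_{ij}\alpha_j+\eta_{ji}\alpha_i+s_i(\beta_{ji}\bar e_j+\beta_{ij}f_j)-s_j(\beta_{ij}\bar e_i+\beta_{ji}f_i).$$

For unlinked nodes this equals $s_j\beta_{ji}X_i-s_i\beta_{ij}X_j+R_{ij}$, with

$$R_{ij}=s_is_j\beta_{ij}(\nu_i+\nu_j)-\eta_{ij}\alpha_j+\eta_{ji}\alpha_i.\tag{4.2}$$

For linked nodes, commute once more and collect grades. With

$$q=\beta_{ij}\beta_{ji},\qquad \rho=s_i^2q-\eta_{ii},\qquad \rho'=\eta_{ij}+\eta_{ji}+s_is_jq,$$

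the result is

$$[X_i,X_{ij}]=s_i(\beta_{ji}-\beta_{ij})X_{ij}+\rho X_j+2\rho'X_i+R_{ij},$$

$$R_{ij}=s_i(\eta_{ij}\beta_{ji}\alpha_j+\eta_{ji}\beta_{ij}\alpha_i)+2s_j\eta_{ii}\alpha_i-\rho s_j\nu_j-2\rho's_i\nu_i.\tag{4.3}$$

Let $i$ lie in an orbit of length at least three. The requirement $R_{ij}\in\mathfrak h_\perp$ then reads as follows.

**(a)** If $j\ne\pi^{\pm1}(i)$, whether linked to $i$ or not, then $s_is_j\beta_{ij}\beta_{ji}=0$.

**(b)** If $j=\pi(i)$ is not linked to $i$, then $2s_is_j\beta_{ij}=\gamma_i$. In particular $s_i\neq0$, so the orbit is odd and $\gamma_i=1$.

**(c)** If $j=\pi(i)$ is linked to $i$, then either $s_i=s_j=0$, or $\beta_{ij}=2$ and $4s_is_j=1$.

For (c), suppose $s_i\ne0$ and substitute $2\alpha_j=\nu_i+\nu_j$ in (4.3). The coefficients of $\nu_j$ and $\nu_i$ give

$$\tfrac12\beta_{ji}=s_is_jq=2+2s_is_jq.$$

Hence $\beta_{ji}=-4$, $\beta_{ij}=2$ and $4s_is_j=1$. If $s_j\ne0$, the remainder $R_{ji}$ gives the same conditions.

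The $d$ and $e$ diagrams can now be excluded.

- A symmetry of order four of $d_r^{(1)}$ cycles the four end nodes. They are mutually unlinked and form an even orbit, contradicting (b).
- For the order-three symmetries of $e_6^{(1)}$, (b) makes $s_i\ne0$ on every leg. Two nodes on the same leg have $\beta_{ij}=\beta_{ji}=-1$ by (4.1), contradicting (a).
- For the order-three symmetries of $d_4^{(1)}$, (b) makes $s_j\neq0$ on the moved nodes. The central node $c$ has $\beta_{jc}=\beta_{cj}=-1$, so $s_c=0$ by (a). Then (4.3) gives $R_{cj}=s_j(2\alpha_c+\nu_j)\neq0$, whereas $\mathfrak h_\perp=0$.

There remain the rotations $\pi(i)=i+L$ of $a_r^{(1)}$, of order $p\ge3$. Put $n=r+1$. A reflection of the diagram changes the sign of $L$.

**Rotations with $L=1$.** If all $s_i=0$, conditions (a) and (c) hold for every $\phi_0$. This is case **I**.

Otherwise $n$ is odd, and (c) gives $4s_is_{i+1}=1$ for all $i$. For $n\ge5$, (4.1) gives $\beta_{02}=-\beta_{20}=-4$, contradicting (a). For $n=3$ it gives $\beta_{01}=2$, so the conditions hold exactly when all $s_i$ equal $\frac12$ or all equal $-\frac12$. This is case **II** for $r=2$.

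**Rotations with $L\ne\pm1$.** By (b), $p$ is odd and no $s_i$ vanishes. Write (4.1) as $\nu_0=\sum_j\epsilon_j\alpha_j$, so that

$$\beta_{0j}=2\epsilon_j-\epsilon_{j-1}-\epsilon_{j+1}.$$

By (a), this must vanish unless $j\in\{0,\pm1,\pm L\}$.

If $\gcd(L,n)\ge2$, then $\beta_{0j}=\pm2$ throughout the orbit of $0$, which forces $p=3$. If moreover $\gcd(L,n)\ge3$, then $\beta_{0,L+1}=-1$, which is forbidden. This leaves $n=6$, $L=\pm2$. For $L=2$,

$$(\beta_{00},\dots,\beta_{05})=(2,-2,2,0,-2,0).$$

If $\gcd(L,n)=1$, then $n\geq5$ and $\epsilon_{-j}=-\epsilon_j=\pm1$ for $j\ne0$. At $j=(n+1)/2$ this gives $\beta_{0j}=3\epsilon_j-\epsilon_{j+1}\ne0$, so $L=\pm(n+1)/2$. For the upper sign, $\epsilon_j=-1$ when $1\le j\le(n-1)/2$, and $\epsilon_j=1$ otherwise. Hence $\beta_{0j}$ is non-zero only at $j=0,1,\pm L$.

In both surviving cases $\beta_{10}=\beta_{0,-1}=0$, so (a) holds for linked pairs as well. In both, $\beta_{0L}=2$, so (b) reads $4s_is_{i+L}=1$. Since the orbits are odd, this says that $s_i$ is constant on each orbit and equal to $\pm\frac12$. These are cases **II** and **III**, and the theorem is proved.

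## 5. Discussion

The new series can be checked directly. In components with $\alpha_i\cdot\phi=\phi_i-\phi_{i+1}$ and $\sum_i\phi_i=0$, case I for odd $r$ is

$$(\partial_0-\partial_1)\phi_{i+1}=(\partial_0+\partial_1)\phi_i,\qquad\sum_i(-1)^i\phi_i=\text{an arbitrary constant}.\tag{5.1}$$

In the fundamental representation take $E_i=|i\rangle\langle i+1|$, $F_i=E_i^T$, $\Pi_i=|i+1\rangle\langle i+1|$, and

$$M=\sum_i c_i\big(\lambda E_i-\lambda^{-1}F_i\big).$$

Then $c_iX_i=\Pi_iM$ and $c_i\tau X_i=M\Pi_i$, while $M$ anticommutes with $\mathrm{diag}((-1)^i)$. Conjugation by $M$ is therefore the required $\widehat K$, with $\zeta=1$, for every value of the constant. The argument of [6] against symmetries of even order does not apply, because it presupposes that $\Omega$ has no eigenvalue $-1$.

Case 0 also gives free parameters in simply-laced theories. By (1.4), there is one for each link reversed by $\pi$, and one for each fixed node with no fixed neighbour. Every reflection of the $a_r^{(1)}$ diagram, $r\ge2$, thus gives a two-parameter family (compare [9]). For $a_2^{(1)}$ it is

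$$(\alpha_1-\alpha_2)\cdot\phi=\text{const},\qquad\alpha_0\cdot\partial_1\phi=-2s_0\,e^{\alpha_0\cdot\phi/2}.$$

Every $d_r^{(1)}$ has a one-parameter family, from the end-to-end reflection of its diagram. The $e$ series has none.

Finally, consider the reflection factors in cases I–III with $\phi_0=0$ and all $s_i=s$, so that $\phi=0$ is a solution. Put $\vartheta_a=\pi a/n$. The mode on which the unit rotation has eigenvalue $e^{2i\vartheta_a}$ has mass $\mu_a=2\sin\vartheta_a$. On this mode $b=i\tan L\vartheta_a$, and the Hessian of $\mathcal B$ is $\frac s2(1-b^2)\mu_a^2$. A wave $e^{-i\omega x^0}(e^{ikx^1}+R_ae^{-ikx^1})$ of rapidity $\theta$ therefore has

$$R_a(\theta)=\frac{\sinh(\theta-iL\vartheta_a)-i\varrho_a}{\sinh(\theta+iL\vartheta_a)+i\varrho_a},\qquad\varrho_a=\frac{s\sin\vartheta_a}{\cos L\vartheta_a}.\tag{5.2}$$

In case I, $\varrho_a=0$, and (5.2) includes the Dirichlet mode, for which $R_{n/2}=-1$.

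In [6] these factors were evaluated with $|s|=1$ in cases II and III. The bootstrap then failed, which cast doubt on quantum integrability. However, the factor $\sqrt{m_i}=\frac12$ in equation (3.3) of that preprint is missing from its equation (3.16). The constant $A=\pm1$ found from the latter equation is consequently $2s$.

With $s=\pm\frac12$, the sum-to-product identities turn (5.2) into

$$R_a(\theta)=\frac{F(\theta-i\vartheta_a)}{F(\theta+i\vartheta_a)},\qquad F(\theta)=\begin{cases}e^{L\theta}(1-2s\,e^{-\theta}),&\text{II},\ 2L=n+1,\\ e^{3\theta}/(\cosh\theta+s),&\text{III},\ L=2.\end{cases}\tag{5.3}$$

In case II this uses $\varrho_a=2s(-1)^a\sin L\vartheta_a$. In case III it uses $(\varrho_1,\dots,\varrho_5)=s(1,-\sqrt3,-1,-\sqrt3,1)$. Case I, with $L=1$, has the same form with $F=\sinh\theta$.

The classical bootstrap,

$$R_{a+c}(\theta)=R_a(\theta-i\vartheta_c)\,R_c(\theta+i\vartheta_a),\qquad a+c<n,$$

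follows from (5.3) by cancellation. The conjugate fusings follow too, because $R_{n-a}$ has the form (5.3) with $F(\theta)$ replaced by $1/F(\theta+i\pi)$. Thus the bootstrap holds in all three cases, and this objection to their quantum integrability disappears.

The classification concerns patching matrices which depend on the boundary fields but not on their derivatives, and it excludes extra boundary degrees of freedom. Poisson commutativity of the charges and quantum integrability have not been addressed.

## Appendix

Section 3 used the fact that every derivation $D:\mathcal L_-\to\mathcal L$ of grade $d$ has the form (2.2). Cohomology of this kind was computed by Feigin and Fialowski [14]. Here is a direct proof, which includes the twisted algebras.

By decomposing $D$, assume it has a definite $\mathfrak h$-weight $\mu$ and is not inner. Fix $i$. Let $\mathfrak s_i$ be spanned by $e_i$, $f_i$ and $\mathfrak h$, and let $\mathfrak u_i$ be the sum of the root spaces of $\mathcal L_-$ other than that of $f_i$.

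The algebra $\mathfrak u_i$ is generated by the finite-dimensional $\mathfrak s_i$-module spanned by the $(\mathrm{ad}f_i)^mf_j$, $j\ne i$. The derivations $\mathfrak u_i\to\mathcal L$ therefore form a direct sum of finite-dimensional irreducible $\mathfrak s_i$-modules. No non-zero element of $\mathcal L$ commutes with $\mathfrak u_i$, so the inner derivations form a copy of $\mathcal L$. Choose a graded complementary submodule, and write accordingly

$$D|_{\mathfrak u_i}=\mathrm{ad}\,k_i+D_i.$$

For $x\in\mathfrak u_i$,

$$(f_i\cdot D)(x)=[f_i,Dx]-D[f_i,x]=-[Df_i,x].$$

Hence $f_i\cdot D_i=0$ and $Df_i=[k_i,f_i]$. Since $D$ is not inner, $D_i\ne0$. It is a lowest weight vector, so $\mu\cdot\alpha_i\le0$. This holds for every $i$, and $\sum_i n_i\alpha_i=0$, so $\mu=0$.

Each $D_i$ is therefore $\mathfrak s_i$-invariant. Setting $D\mathfrak h=0$ and $De_i=[k_i,e_i]$ extends $D$ to a derivation on each $\mathfrak s_i+\mathfrak u_i$. These values respect all the defining relations of $\mathcal L$, except possibly the Serre relations among the $e_i$.

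The other relations already imply that each such Serre element commutes with all the $f_j$ [12, §3.3]. Its image under $D$ then commutes with $\mathcal L_-$, and so vanishes. Thus $D$ extends to a derivation of $\mathcal L$, and (2.2) applies.
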